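\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{nota}{Notation}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]

\title{Distribution of Morse indices of real polynomials\\ whose critical points are all real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

Critical points of real polynomials entered Hilbert's sixteenth problem through the work of I.~Petrovskii and O.~Oleinik (\cite{PO}), who counted them in order to bound the topology of real hypersurfaces. They give rise to a classification problem of their own: how many critical points of each Morse index can a real polynomial of degree $d$ in $n$ variables have? An answer requires both prohibitions and examples.

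\begin{defin}
Let $P\in\R[x_1,\dots,x_n]$ have degree at most $d$. We write $c_i(P)$ for the number of non-degenerate critical points of $P$ in $\R^n$ of Morse index $i$. By B\'ezout's theorem, $\sum_i c_i(P)\leq (d-1)^n$. When equality holds, we call $P$ \textit{totally real of degree} $d$. The \textit{index} $I(P)$ of a totally real polynomial is the Morse index of a point chosen uniformly at random among these $(d-1)^n$ critical points.
\end{defin}

Besides B\'ezout's theorem, the main general prohibition concerns the parity of the index.

\begin{thm*}
\textbf{(Petrovskii--Oleinik inequality, see \cite{Arnold}, \cite{Khovanskii})}
Let $P$ be a real polynomial of degree $d$ in $n$ variables. Suppose that its critical points are non-degenerate and that its homogeneous part of degree $d$ has no critical point in $\C^n\setminus\{0\}$. Then
\[
\Big|\sum_{i=0}^n(-1)^ic_i(P)\Big|\leq \#\Big\{a\in\{0,\dots,d-2\}^n \;\Big|\; a_1+\dots+a_n=\tfrac{n(d-2)}{2}\Big\}.
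\]
\end{thm*}

In two variables, the problem was studied in \cite{DKMRW} and, by means of O.~Viro's patchworking method, by E.~Shustin (\cite{Shustin}). In any dimension, I.~Itenberg and Shustin (\cite{IS}) described the critical points of polynomials produced by combinatorial patchworking.

For large $n$, the inequality above allows a single index to account for about half of the B\'ezout number, but the standard examples stay far from this. For a sum of polynomials in one variable, such as S.~Chmutov's sum of Chebyshev polynomials, the index is a sum of $n$ independent variables. It is asymptotically Gaussian, it spreads over about $\sqrt n$ values, and each value is taken by $O((d-1)^n/\sqrt n)$ critical points. The Hodge numbers of a smooth hypersurface of degree $d$ in $\PP^n$ have the same kind of profile. So do the Betti numbers of the real hypersurfaces built by Itenberg and Viro (\cite{IV}), which agree with the Hodge numbers to leading order in $d$. C.~Arnal obtained a narrower Gaussian, improving the central value by the factor $\sqrt{10}/3$.

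\begin{thm*}
\textbf{(\cite{Arnal})}
For every $n\geq3$, there is an asymptotically maximal family of real hypersurfaces in $\PP^n$, indexed by the degree $d$, whose real parts have mod $2$ Betti numbers $\beta^n_id^n+O(d^{n-1})$, where
\[
\beta^n_{\lfloor\frac{n-1}{2}+x\sqrt n\rfloor}=\sqrt{\frac{20}{3\pi n}}\;e^{-20x^2/3}+o(n^{-1/2}).
\]
\end{thm*}

This raises two questions about critical points in high dimension. Is $c_i(P)$ always at most a constant times $(d-1)^n/\sqrt n$, as a bound by Hodge numbers would imply? Which limit laws can the index of a totally real polynomial have? We answer the first question in the negative, in every degree $d\geq3$.

\begin{thm*}
\textbf{\ref{thm_single_index}}
There is an absolute constant $\kappa>0$ with the following property. Let $d\geq3$ and $n\geq1$, and let $i\in\{0,\dots,n\}$ satisfy $|i-\frac n2|\leq\sqrt n+\frac{n}{400}$. Then some totally real polynomial $P$ of degree $d$ in $n$ variables satisfies
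\[
c_i(P)\geq \frac{\kappa\,(d-1)^n}{\big(\sqrt n+|i-\frac n2|\big)^{1/2}}.
\]
In particular, if $|i-\frac n2|\leq\sqrt n$, then one can have $c_i(P)\geq\frac{\kappa}{2}\,(d-1)^n\,n^{-1/4}$.
\end{thm*}

We know of no earlier construction that exceeds the order $(d-1)^n/\sqrt n$. For the second question, we give a complete answer at all scales between $n^{1/4}$ and $n$, including the scale $\sqrt n$ of the central limit theorem: there is no restriction at all.

\begin{thm*}
\textbf{\ref{thm_limit_laws}}
Let $\mu$ be a Borel probability measure on $\R$. Let $(d_n)$ be any sequence of integers with $d_n\geq 3$, and let $(s_n)$ be a sequence of positive numbers with $s_n/n^{1/4}\to\infty$ and $s_n/n\to0$. Then there are totally real polynomials $P_n$ of degree $d_n$ in $n$ variables such that the law of $(I(P_n)-\frac n2)/s_n$ converges weakly to $\mu$.
\end{thm*}

These results do not solve the classification problem for fixed $n$ and $d$. We also do not know whether the exponent $\frac14$ is optimal.

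The proofs rest on a feedback mechanism. For a sum of polynomials in one variable, the index of a critical point is the value at that point of a polynomial of degree at most $d-2$. We use this polynomial to drive a number of \textit{switches}. A switch is a totally real polynomial in six new variables, depending on a parameter, whose mean index jumps when the parameter changes sign. The coupling neither raises the degree nor destroys any real critical point. About $\sqrt n$ switches suffice to cancel the fluctuations of the original index, and the fluctuations that they create themselves have order only $n^{1/4}$.

Section \ref{section_preliminaries} contains a perturbation lemma and the probabilistic estimates that we need. Switches are built in Section \ref{section_switches}, and the two theorems are proved in Section \ref{section_distributions}. Section \ref{section_sharpness} compares the resulting lower bound with the known upper bound, with sums in separated variables and with Hodge numbers.

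\section{Preliminaries}
\label{section_preliminaries}

Throughout the paper, $d\geq3$ is an integer, and ``totally real'' means ``totally real of degree $d$''. The critical points of a totally real polynomial in $n$ variables are understood to be its $(d-1)^n$ real non-degenerate ones. A constant is called \textit{absolute} if it depends on no parameter, and in particular not on $d$.

\subsection{Superposition of totally real polynomials}

If $P(x)$ and $Q(y)$ are totally real polynomials in disjoint sets of variables, then $P(x)+Q(y)$ is totally real, and its index is the sum of independent copies of $I(P)$ and $I(Q)$. The following standard perturbation argument lets the second summand depend on the first set of variables.

\begin{lem}
\label{lem_superposition}
Let $P(x)$ be a totally real polynomial in $a$ variables. Let $Q(x,y)$ be a real polynomial of degree at most $d$ in $a+b$ variables such that $Q(p,\cdot)$ is totally real for every critical point $p$ of $P$. Then $P+\varepsilon Q$ is totally real for all sufficiently small $\varepsilon>0$. Its critical points are in bijection with the pairs $(p,q)$, where $p$ is a critical point of $P$ and $q$ is a critical point of $Q(p,\cdot)$. The index of the point corresponding to $(p,q)$ is the sum of the indices of $p$ and $q$.
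\end{lem}

\begin{proof}
For $\varepsilon>0$, the critical points of $P+\varepsilon Q$ are the solutions of
\[
\nabla P+\varepsilon\nabla_xQ=0,\qquad \nabla_yQ=0.
\]
For $\varepsilon=0$, each of the $(d-1)^{a+b}$ pairs $(p,q)$ solves this system, and the Jacobian matrix at $(p,q)$ is block triangular and invertible. By the implicit function theorem, there is a real solution tending to $(p,q)$ as $\varepsilon\to0$. After rescaling the $y$-directions by $\varepsilon^{-1/2}$, the Hessian of $P+\varepsilon Q$ at this solution becomes
\[
\begin{pmatrix}P_{xx}+\varepsilon Q_{xx}&\sqrt\varepsilon\,Q_{xy}\\ \sqrt\varepsilon\,Q_{yx}&Q_{yy}\end{pmatrix}.
\]
This matrix tends to the direct sum of $P_{xx}(p)$ and $Q_{yy}(p,q)$, which gives non-degeneracy and the formula for the index. By B\'ezout's theorem, there is no other non-degenerate critical point.
\end{proof}

\subsection{Concentration of sums of independent variables}

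We use the following form of the Kolmogorov--Rogozin inequality.

\begin{thm}
\label{thm_rogozin}
\textbf{(\cite{Rogozin})}
There is an absolute constant $C_0$ with the following property. Let $\ell>0$, and let $X_1,\dots,X_r$ be independent real random variables, each of which lies in any given closed interval of length $\ell$ with probability at most $\frac34$. Then $X_1+\dots+X_r$ lies in any given closed interval of length $\ell$ with probability at most $C_0/\sqrt r$.
\end{thm}

\subsection{Sums of polynomials in one variable}

\begin{nota}
Fix a real polynomial $u$ of degree $d$ in one variable whose derivative has $d-1$ simple real roots. For $N\geq1$, set
\[
S_N(x)=\sum_{l=1}^N(-1)^lu(x_l).
\]
This polynomial is totally real. We write $J_N$ for $I(S_N)$.
\end{nota}

\begin{lem}
\label{lem_reading}
There is a real polynomial $H_N(x)$ of degree at most $d-2$ whose value at each critical point of $S_N$ is the index of that point.
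\end{lem}

\begin{proof}
By Lagrange interpolation, there is a polynomial $v_l$ of degree at most $d-2$ that equals $0$ at the local minima of $(-1)^lu$ and $1$ at its local maxima. Take $H_N(x)=\sum_l v_l(x_l)$.
\end{proof}

\begin{lem}
\label{lem_binomial}
The variables $J_N$ have the following properties.
\begin{enumerate}
\item One has $|\E J_N-\frac N2|\leq\frac16$ and $\operatorname{Var}J_N\leq \frac N4$.
\item For every $j\in\{0,\dots,N\}$, one has $3^{-N}\leq\Pr(J_N=j)\leq C_0/\sqrt N$.
\item There are absolute constants $m_0$ and $\kappa_0>0$ such that $\Pr(J_{2m}=j)\geq\kappa_0/\sqrt m$ for all integers $m\geq m_0$ and $j$ with $|j-m|\leq7\sqrt m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho$ be the proportion of maxima among the critical points of $u$. Maxima and minima alternate and $d-1\geq2$, so $\rho\in[\frac13,\frac23]$. The variable $J_N$ is a sum of $N$ independent Bernoulli variables whose parameters are alternately $1-\rho$ and $\rho$. This gives the first assertion and the lower bound in the second. The upper bound is Theorem \ref{thm_rogozin} with $\ell=\frac12$.

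Write $J_{2m}=X+X'$, where $X$ and $X'$ are independent binomial variables with parameters $(m,\rho)$ and $(m,1-\rho)$. By Stirling's formula, when $m$ is large, each of them takes any integer value within $8\sqrt m$ of its mean with probability at least $\kappa_1/\sqrt m$. Here $\kappa_1>0$ and the threshold for $m$ are uniform in $\rho\in[\frac13,\frac23]$. There are at least $\sqrt m$ integers $a$ with $|a-\rho m|\leq\sqrt m$, and each of them satisfies $|j-a-(1-\rho)m|\leq8\sqrt m$. Summing $\Pr(X=a)\Pr(X'=j-a)$ over these integers proves the third assertion with $\kappa_0=\kappa_1^2$.
\end{proof}

\section{Umbilics and switches}
\label{section_switches}

\begin{nota}
We set
\[
k=\Big\lfloor\frac{d+1}{4}\Big\rfloor,\qquad e=d-2k,\qquad \gamma=\frac{2k^2e}{(d-1)^3}.
\]
\end{nota}

One has $k=1$ for $3\leq d\leq6$, and $k\geq\frac{d-2}{4}\geq\frac{d-1}5$ for $d\geq6$. Hence $\frac15\leq\frac{k}{d-1}\leq\frac12$ and $\frac12\leq\frac{e}{d-1}\leq1$ for every $d\geq3$, so that
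\begin{equation}
\label{eq_gamma}
\frac1{25}\leq\gamma\leq\frac12.
\end{equation}

\subsection{The elliptic umbilic}

A minimum can turn into a maximum without any critical point leaving the real plane. This happens in the classical unfolding of the elliptic umbilic $D_4^-$ (see \textit{e.g.} \cite{AGV}). We include a proof of the fact that we need.

\begin{lem}
\label{lem_umbilic}
Let $K$ be a product of three pairwise non-proportional real linear forms on $\R^2$, and let $Q$ be a positive definite quadratic form. Then $K+Q$ has four real non-degenerate critical points: one minimum and three saddles.
\end{lem}

\begin{proof}
After a linear change of variables, $K+Q=r^3h(\varphi)+r^2$ in polar coordinates. The origin is a non-degenerate minimum. The function $h$ is negative on three disjoint open arcs and vanishes at their endpoints. Choose a point $\varphi$ where $h$ is minimal on one of these arcs, and put $r=-\frac{2}{3h(\varphi)}$. Then $(r,\varphi)$ is a critical point. Together with the origin, we obtain four distinct critical points.

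As $K$ has no multiple factor, its two partial derivatives have no common zero in $\C^2\setminus\{0\}$. The two conics defined by the partial derivatives of $K+Q$ therefore have no common component, and they meet in four points counted with multiplicity. So the four critical points are non-degenerate. At the three that differ from the origin, the second derivative in $r$ is $6rh+2=-2$, while the second derivative in $\varphi$ is $r^3h''\geq0$. The Hessian there is not definite, so these points are saddles.
\end{proof}

\subsection{A pencil in two variables}

To produce many umbilics at once, we take a product of lines with many triple points. The arrangement comes from the group law on a cuspidal cubic, as in the classical constructions for the orchard problem (see \cite{BGS}).

\begin{lem}
\label{lem_pencil}
There are real polynomials $B$ and $A$ in two variables, of respective degrees $d$ and $2k$, integers $\alpha,\beta\geq0$ and a number $t_0>0$ with the following properties. For $0<|t|<t_0$, the polynomial $B+tA$ is totally real, and its numbers $(c_0,c_1,c_2)$ are
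\begin{itemize}
\item $\big(\alpha+k^2,\binom d2,\beta\big)$ if $t>0$;
\item $\big(\alpha,\binom d2,\beta+k^2\big)$ if $t<0$.
\end{itemize}
\end{lem}

\begin{proof}
For $a\in\R$, put $\ell_a(y_1,y_2)=a^3+ay_1+y_2$. If $a\neq b$, the lines $\ell_a=0$ and $\ell_b=0$ meet in exactly one point, namely the point $(y_1,y_2)$ for which $X^3+y_1X+y_2$ has the roots $a$, $b$ and $-a-b$. So three distinct lines of this form are concurrent if and only if their parameters add up to zero, and no four are concurrent. Consider the disjoint sets
\begin{align*}
T_1&=\{j+\sqrt2\mid 1\leq j\leq k\}, & T_2&=\{j+\sqrt3\mid1\leq j\leq k\},\\
T_3&=\{-j-\sqrt2-\sqrt3\mid 2\leq j\leq 2k\}, & T_4&=\{j\mid 1\leq j\leq d-4k+1\},
\end{align*}
where $j$ is an integer and $T_4$ may be empty. Their union $T$ has $d$ elements. Define
\[
B=\prod_{a\in T}\ell_a,\qquad A=\prod_{a\in T_1}\ell_a^2+\prod_{a\in T_2}\ell_a^2.
\]

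The numbers $1,\sqrt2,\sqrt3$ are linearly independent over $\mathbb{Q}$, and the elements of $T_4$ are positive. Hence a triple in $T$ with zero sum has one element in each of $T_1$, $T_2$ and $T_3$. Conversely, every pair in $T_1\times T_2$ extends to such a triple. The arrangement $B=0$ thus has $k^2$ triple points and $\binom d2-3k^2$ double points. By Euler's formula, the number of its bounded regions is
\[
1-d+\Big(\binom d2-3k^2\Big)+2k^2=\binom{d-1}2-k^2.
\]

Each double point is a non-degenerate saddle of $B$. On each bounded region, the function $\log|B|=\sum_a\log|\ell_a|$ has negative definite Hessian and tends to $-\infty$ at the boundary. So the region contains exactly one critical point of $B$, which is a non-degenerate extremum. Let $\alpha$ and $\beta$ be the numbers of minima and of maxima obtained in this way. All these critical points persist, with the same indices, in $B+tA$ for small $t$.

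Now let $p$ be a triple point. The Taylor expansion of $B$ at $p$ begins with a product $K$ of three pairwise non-proportional linear forms. Exactly one line with parameter in $T_1$ and exactly one line with parameter in $T_2$ pass through $p$. Hence the Taylor expansion of $A$ at $p$ begins with a positive definite quadratic form $Q$. It follows that
\[
t^{-3}(B+tA)(p+tz)=K(z)+Q(z)+tR(z,t)
\]
for some polynomial $R$. By Lemma \ref{lem_umbilic} and the implicit function theorem, for small $t\neq0$ the polynomial $B+tA$ has four real non-degenerate critical points at distance $O(|t|)$ from $p$. Three of them are saddles. Because of the factor $t^{-3}$, the fourth is a minimum if $t>0$ and a maximum if $t<0$.

Altogether we have found $\binom d2$ saddles and $\binom{d-1}{2}$ extrema, that is, $(d-1)^2$ critical points.
\end{proof}

\subsection{Control by a linear term}

The parameter $t$ in Lemma \ref{lem_pencil} multiplies a polynomial of degree $2k$, so we may only replace it by a polynomial of degree at most $e$. In general this excludes $H_N$. An auxiliary variable lets us move the parameter onto a linear term.

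\begin{lem}
\label{lem_three_variables}
Let $\Omega$ be a finite subset of $\R\setminus\{0\}$. There are a real polynomial $W(\lambda,y_1,y_2)$ and a real number $b$ such that, for every $w\in\Omega$, the polynomial $W+w\lambda$ is totally real and
\[
\E\,I(W+w\lambda)=b-\frac\gamma2\sign w.
\]
\end{lem}

\begin{proof}
Put
\[
\tau(\lambda)=\prod_{j=1}^{e}(\lambda-j),\qquad \sigma(\lambda)=\prod_{j=1}^{2k-1}(\lambda+j).
\]
The product $\tau\sigma$ has degree $d-1$, and its roots are real and simple. Let $G$ be an antiderivative of $\tau\sigma$. For $M>0$, the critical points of $R_w(\lambda)=w\lambda-MG(\lambda)$ are the solutions of
\begin{equation}
\label{eq_gate}
\tau(\lambda)\sigma(\lambda)=\frac wM.
\end{equation}
Fix $M$ so large that, for every $w\in\Omega$, the following holds.
\begin{itemize}
\item Equation (\ref{eq_gate}) has a simple solution at distance less than $\frac12$ from each root of $\tau\sigma$.
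\item The index of this solution, as a critical point of $R_w$, equals the index of that root as a critical point of $-G$.
\end{itemize}
The $e$ solutions near the roots of $\tau$ are positive, so $\sigma>0$ there. By (\ref{eq_gate}), the sign of $\tau$ at these solutions is the sign of $w$. The other $2k-1$ solutions are negative, and the sign of $\tau$ there is $(-1)^e$, whatever $w$ is.

Let $B$, $A$ and $t_0$ be given by Lemma \ref{lem_pencil}. Choose $\delta>0$ such that $\delta|\tau|<t_0$ at all the solutions above, for all $w\in\Omega$. The polynomial $B(y)+\delta\tau(\lambda)A(y)$ has degree at most $d$, since $e+2k=d$. At each critical point of $R_w$, it restricts to a totally real polynomial in $y$. Set
\[
W=-MG(\lambda)+\varepsilon\big(B(y)+\delta\tau(\lambda)A(y)\big).
\]
As $\Omega$ is finite, we can choose $\varepsilon>0$ so small that Lemma \ref{lem_superposition} applies to $W+w\lambda$ for all $w\in\Omega$.

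It remains to add up the indices of the $(d-1)^3$ critical points of $W+w\lambda$. The contribution of the indices of $R_w$ does not depend on $w$, and neither does the contribution of the variables $y$ over the negative solutions of (\ref{eq_gate}). Over each of the $e$ positive solutions, passing from $w>0$ to $w<0$ replaces $k^2$ minima by maxima. The sum of the indices therefore depends only on $\sign w$, and it is larger by $2k^2e=\gamma(d-1)^3$ when $w<0$.
\end{proof}

\begin{prop}
\label{prop_switch}
Let $\Omega$ be a finite subset of $\R\setminus\{0\}$. There are a real polynomial $U$ and a real linear form $L$ in six variables such that, for every $w\in\Omega$, the polynomial $U+wL$ is totally real and
\[
\E\,I(U+wL)=3+\gamma\sign w,\qquad \operatorname{Var}I(U+wL)\leq\frac92.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem_three_variables} to $\Omega\cup(-\Omega)$, and put $U=W(\lambda,y)-W(\lambda',y')$ and $L=-\lambda-\lambda'$. Then
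\[
U+wL=\big(W(\lambda,y)-w\lambda\big)-\big(W(\lambda',y')+w\lambda'\big).
\]
Changing the sign of a function of three variables replaces each index $i$ by $3-i$. Hence $I(U+wL)$ is the sum of two independent variables, with respective means $b+\frac\gamma2\sign w$ and $3-b+\frac\gamma2\sign w$. Both take their values in $[0,3]$, so each has variance at most $\frac94$.
\end{proof}

\begin{defin}
A pair $(U,L)$ as in Proposition \ref{prop_switch} is called a \textit{switch} for $\Omega$.
\end{defin}

\section{Index distributions of totally real polynomials}
\label{section_distributions}

\subsection{Shifting the index by a prescribed function}

\begin{prop}
\label{prop_feedback}
Let $N$ and $m$ be positive integers, and let
\[
f_+,f_-:\{0,\dots,N\}\to\Big[-\frac m{25},\frac m{25}\Big]
\]
be non-decreasing functions. There are a totally real polynomial $P$ in $N+12m$ variables and random variables $J$ and $Z$, defined on its set of critical points, such that $J$ has the law of $J_N$ and
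\[
I(P)=6m+J+f_+(J)-f_-(J)+Z,\qquad \E Z^2\leq10m.
\]
\end{prop}

\begin{proof}
We first approximate $f_\pm$ by sums of step functions. Let $r\in\{1,\dots,m\}$. Since $f_\pm$ is non-decreasing, there is a number $\theta_r^\pm\in\{-\frac12,\frac12,\dots,N+\frac12\}$ such that, for all $j\in\{0,\dots,N\}$,
\[
j>\theta_r^\pm\iff f_\pm(j)\geq\gamma(2r-m-1).
\]
Put
\[
\phi_\pm(j)=\gamma\sum_{r=1}^m\sign(j-\theta_r^\pm).
\]
By (\ref{eq_gamma}), the number $v=f_\pm(j)/\gamma$ lies in $[-m,m]$. The sum above has $\nu=\lfloor\frac{v+m+1}{2}\rfloor$ positive terms, so it equals $2\nu-m$, which lies in $(v-1,v+1]$. Thus
\begin{equation}
\label{eq_staircase}
|\phi_\pm(j)-f_\pm(j)|\leq\gamma.
\end{equation}

Let $(U,L)$ be a switch for $\Omega=\{\pm\frac12,\pm\frac32,\dots,\pm(N+\frac12)\}$, and let $H_N$ be given by Lemma \ref{lem_reading}. Introduce $2m$ disjoint groups $z_1^\pm,\dots,z_m^\pm$ of six variables each, and set
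\[
Q(x,z)=\sum_{r=1}^m\Big(U(z_r^+)+\big(H_N(x)-\theta_r^+\big)L(z_r^+)\Big)+\sum_{r=1}^m\Big(U(z_r^-)-\big(H_N(x)-\theta_r^-\big)L(z_r^-)\Big).
\]
As $H_N$ has degree at most $d-2$ and $L$ is linear, $Q$ has degree at most $d$.

Let $p$ be a critical point of $S_N$ of index $j$. Then $H_N(p)=j$, so $Q(p,\cdot)$ is a sum of $2m$ polynomials of the form $U+wL$, with $w\in\Omega$, in disjoint sets of variables. It is therefore totally real. Its index has mean $6m+\phi_+(j)-\phi_-(j)$ and variance at most $9m$.

By Lemma \ref{lem_superposition}, the polynomial $P=S_N+\varepsilon Q$ is totally real for small $\varepsilon>0$. Each critical point $p$ of $S_N$ occurs in the same number of pairs $(p,q)$. So choosing a critical point of $P$ uniformly amounts to choosing $p$ uniformly, and then choosing a critical point $q$ of $Q(p,\cdot)$ uniformly. Let $J$ be the index of $p$, and define $Z$ by the formula in the statement. Conditionally on $p$, the variable $Z$ has variance at most $9m$. By (\ref{eq_staircase}), its conditional mean has absolute value at most $2\gamma\leq1$. Hence $\E Z^2\leq9m+1\leq10m$.
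\end{proof}

\begin{nota}
For $x\in\R$, we denote by $[x]_m$ the point of the interval $[-\frac m{25},\frac m{25}]$ that is closest to $x$.
\end{nota}

\subsection{Many critical points of a given index}

\begin{thm}
\label{thm_single_index}
There is an absolute constant $\kappa>0$ with the following property. Let $d\geq3$ and $n\geq1$, and let $i\in\{0,\dots,n\}$ satisfy $|i-\frac n2|\leq\sqrt n+\frac{n}{400}$. Then some totally real polynomial $P$ of degree $d$ in $n$ variables satisfies
\[
c_i(P)\geq \frac{\kappa\,(d-1)^n}{\big(\sqrt n+|i-\frac n2|\big)^{1/2}}.
\]
In particular, if $|i-\frac n2|\leq\sqrt n$, then one can have $c_i(P)\geq\frac{\kappa}{2}\,(d-1)^n\,n^{-1/4}$.
\end{thm}

\begin{proof}
Put
\[
D=\sqrt n+\Big|i-\frac n2\Big|,\qquad m=\lceil25(D+1)\rceil,\qquad N=n-14m.
\]
We have $25\sqrt n\leq m\leq51D$ and $14m\leq\frac78n+700\sqrt n+364$. Hence there is an absolute constant $n_0$ such that $N\geq1$ and $m\geq m_0$ whenever $n\geq n_0$, with $m_0$ as in Lemma \ref{lem_binomial}. If $n<n_0$, the second assertion of that lemma shows that $P=S_n$ works, provided that $\kappa\leq3^{-n_0}$. From now on, we suppose that $n\geq n_0$.

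Let $\theta=i-7m$, so that $\theta-\frac N2=i-\frac n2$. Apply Proposition \ref{prop_feedback} with $f_+=0$ and $f_-(j)=[j-\theta]_m$. We obtain a totally real polynomial $P'$ in $n-2m$ variables, together with random variables $J$ and $Z$. Chebyshev's inequality gives
\[
\Pr\big(|J-\E J|>\sqrt n\big)\leq\frac14,\qquad \Pr\big(|Z|>7\sqrt m\big)\leq\frac{10}{49}<\frac14.
\]
Suppose that neither of these events occurs. Then $|J-\theta|\leq D+\frac16\leq\frac m{25}$, so $f_-(J)=J-\theta$ and
\[
I(P')=6m+\theta+Z=i-m+Z.
\]
Consequently, with probability at least $\frac12$, the integer $i-I(P')$ is at distance at most $7\sqrt m$ from $m$.

Let $P$ be the sum of $P'$ and a copy of $S_{2m}$ in the remaining $2m$ variables. It is totally real, and its index is the sum of $I(P')$ and an independent copy of $J_{2m}$. By the third assertion of Lemma \ref{lem_binomial},
\[
\frac{c_i(P)}{(d-1)^n}=\Pr\big(J_{2m}=i-I(P')\big)\geq\frac{\kappa_0}{2\sqrt m}\geq\frac{\kappa_0}{2\sqrt{51D}}.
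\]
This proves the first statement. The second follows, since $D\leq2\sqrt n$ in that case.
\end{proof}

\subsection{Limit laws}

\begin{thm}
\label{thm_limit_laws}
Let $\mu$ be a Borel probability measure on $\R$. Let $(d_n)$ be any sequence of integers with $d_n\geq 3$, and let $(s_n)$ be a sequence of positive numbers with $s_n/n^{1/4}\to\infty$ and $s_n/n\to0$. Then there are totally real polynomials $P_n$ of degree $d_n$ in $n$ variables such that the law of $(I(P_n)-\frac n2)/s_n$ converges weakly to $\mu$.
\end{thm}

\begin{proof}
The hypotheses imply that $\max(\sqrt n,s_n)=o(\min(n,s_n^2))$. So we can choose positive integers $m=m_n$ such that
\begin{equation}
\label{eq_scales}
\frac{m}{\sqrt n}\to\infty,\qquad\frac m{s_n}\to\infty,\qquad\frac mn\to0,\qquad\frac m{s_n^2}\to0.
\end{equation}
Then $N=n-12m$ tends to infinity, and it is enough to define $P_n$ when $N\geq1$. For each $n$, we work in degree $d=d_n$. All the estimates used below are uniform in the degree.

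Let $q:(0,1)\to\R$ be the quantile function of $\mu$, given by $q(x)=\inf\{y\mid\mu((-\infty,y])\geq x\}$. It is non-decreasing, and it maps the Lebesgue measure to $\mu$. For $j\in\{0,\dots,N\}$, put
\[
F_n(j)=\Pr(J_N<j)+\tfrac12\Pr(J_N=j)\in(0,1).
\]
The distribution function of $F_n(J_N)$ differs from that of the uniform law on $(0,1)$ by at most the largest atom of $J_N$. This atom tends to $0$ by Lemma \ref{lem_binomial}. Since $q$ has at most countably many discontinuities, the continuous mapping theorem shows that the law of $q(F_n(J_N))$ converges weakly to $\mu$.

Let $P_n$, $J$ and $Z$ be given by Proposition \ref{prop_feedback} for the non-decreasing functions
\[
f_+(j)=\big[s_n\,q(F_n(j))\big]_m,\qquad f_-(j)=\Big[j-\frac N2\Big]_m.
\]
The variables $q(F_n(J))$ form a tight sequence, and so do the variables $(J-\frac N2)/\sqrt n$. By the first two limits in (\ref{eq_scales}), with probability tending to $1$, neither truncation has any effect at $j=J$. As $6m+\frac N2=\frac n2$, we then have
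\[
\frac{I(P_n)-\frac n2}{s_n}=q(F_n(J))+\frac Z{s_n}.
\]
Finally, $\E(Z/s_n)^2\leq10m/s_n^2$, which tends to $0$. So the last term tends to $0$ in probability, and the theorem follows.
\end{proof}

\section{Sharpness of the bounds}
\label{section_sharpness}

\subsection{An upper bound}

The following bound is a standard consequence of the Petrovskii--Oleinik inequality.

\begin{prop}
\label{prop_upper}
For every real polynomial $P$ of degree at most $d$ in $n$ variables and every $i$, one has
\[
c_i(P)\leq\frac{(d-1)^n+(d-1)^{n-1}}2\leq\frac34(d-1)^n.
\]
\end{prop}

\begin{proof}
Non-degenerate critical points persist under small perturbations, so we may assume that $P$ satisfies the hypotheses of the Petrovskii--Oleinik inequality. The right-hand side of that inequality is at most $(d-1)^{n-1}$, because $a_1,\dots,a_{n-1}$ determine $a_n$. To conclude, note that $2c_i(P)\leq\sum_jc_j(P)+|\sum_j(-1)^jc_j(P)|$.
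\end{proof}

\begin{rmk}
The largest fraction of the B\'ezout number that a single index can carry thus lies between $\frac\kappa2n^{-1/4}$ and $\frac12+\frac1{2(d-1)}$. We leave its order of magnitude open. Proposition \ref{prop_upper} also shows that Theorem \ref{thm_limit_laws} fails for $s_n=1$, since no Dirac mass can then be a limit law. We do not know what happens at unbounded scales $s_n=O(n^{1/4})$.
\end{rmk}

\subsection{Sums in separated variables}

Theorem \ref{thm_single_index} cannot be obtained by adding polynomials that each involve a bounded number of separate variables, however they are chosen.

\begin{prop}
Let $P=P_1+\dots+P_r$ be a polynomial in $n$ variables, where $P_1,\dots,P_r$ are real polynomials of degree at most $d$ in non-empty sets of variables that partition $\{x_1,\dots,x_n\}$. Then $c_i(P)\leq C_0(d-1)^n/\sqrt r$ for every $i$.
\end{prop}

\begin{proof}
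Let $n_l$ be the number of variables of $P_l$. By Proposition \ref{prop_upper}, the numbers $c_j(P_l)/(d-1)^{n_l}$ define a measure on $\Z$ of total mass at most $1$, whose atoms are at most $\frac34$. Complete it to a probability measure by dividing the missing mass equally between $-1$ and $-2$. The number $c_i(P)/(d-1)^n$ is at most the mass that the convolution of these $r$ probability measures gives to $i$. Apply Theorem \ref{thm_rogozin} with $\ell=\frac12$.
\end{proof}

\subsection{Comparison with Hodge numbers}

Let $h(n,d)$ be the largest primitive Hodge number of a smooth complex hypersurface of degree $d$ in $\PP^n$. The numbers $c_i(P)$ admit no bound by a constant multiple of $h(n,d)$, even if the constant is allowed to depend on $d$.

\begin{cor}
There is an absolute constant $\kappa'>0$ such that, for all $d\geq3$ and $n\geq2$, some totally real polynomial $P$ of degree $d$ in $n$ variables satisfies
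\[
c_{\lfloor n/2\rfloor}(P)\geq\kappa'\,n^{1/4}\,h(n,d).
\]
\end{cor}

\begin{proof}
By P.~Griffiths' description of primitive cohomology (\cite{Griffiths}), applied to the Fermat hypersurface, the primitive Hodge numbers are
\[
\#\big\{a\in\{1,\dots,d-1\}^n\;\big|\;pd<a_1+\dots+a_n<(p+1)d\big\},\qquad 0\leq p\leq n-1.
\]
A uniform variable on $\{1,\dots,d-1\}$ lies in a given closed interval of length $\ell=\frac{d-1}3$ with probability at most $\frac23$. Five intervals of length $\ell$ cover an interval of length $d$. Theorem \ref{thm_rogozin} therefore gives $h(n,d)\leq5C_0(d-1)^n/\sqrt n$. Combine this with Theorem \ref{thm_single_index}.
\end{proof}

\begin{thebibliography}{DKM+93}

\bibitem[AGV85]{AGV}
V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko.
\textit{Singularities of differentiable maps, Volume I}.
Birkh\"auser, 1985.

\bibitem[Arn78]{Arnold}
V.~I. Arnold.
Index of a singular point of a vector field, the Petrovskii--Oleinik inequality, and mixed Hodge structures.
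\textit{Funct. Anal. Appl.}, 12:1--12, 1978.

\bibitem[Arn22]{Arnal}
C.~Arnal.
Patchworking real algebraic hypersurfaces with asymptotically large Betti numbers.
\textit{J. Topol.}, 15, 2022. arXiv:2010.13827.

\bibitem[BGS74]{BGS}
S.~A. Burr, B.~Gr\"unbaum and N.~J.~A. Sloane.
The orchard problem.
\textit{Geom. Dedicata}, 2:397--424, 1974.

\bibitem[DKM+93]{DKMRW}
A.~Durfee, N.~Kronenfeld, H.~Munson, J.~Roy and I.~Westby.
Counting critical points of real polynomials in two variables.
\textit{Amer. Math. Monthly}, 100:255--271, 1993.

\bibitem[Gri69]{Griffiths}
P.~A. Griffiths.
On the periods of certain rational integrals, I and II.
\textit{Ann. of Math.}, 90:460--541, 1969.

\bibitem[IS03]{IS}
I.~Itenberg and E.~Shustin.
Critical points of real polynomials and topology of real algebraic $T$-surfaces.
\textit{Geom. Dedicata}, 101:61--91, 2003.

\bibitem[IV07]{IV}
I.~Itenberg and O.~Viro.
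Asymptotically maximal real algebraic hypersurfaces of projective space.
In \textit{Proceedings of G\"okova Geometry-Topology Conference 2006}, pages 91--105, 2007.

\bibitem[Kho79]{Khovanskii}
A.~G. Khovanskii.
Index of a polynomial vector field.
\textit{Funct. Anal. Appl.}, 13:38--45, 1979.

\bibitem[PO49]{PO}
I.~G. Petrovskii and O.~A. Oleinik.
On the topology of real algebraic surfaces.
\textit{Izv. Akad. Nauk SSSR Ser. Mat.}, 13:389--402, 1949.

\bibitem[Rog61]{Rogozin}
B.~A. Rogozin.
An estimate for concentration functions.
\textit{Theory Probab. Appl.}, 6:94--97, 1961.

\bibitem[Shu96]{Shustin}
E.~Shustin.
Critical points of real polynomials, subdivisions of Newton polyhedra and topology of real algebraic hypersurfaces.
\textit{Amer. Math. Soc. Transl. Ser. 2}, 173:203--223, 1996.

\end{thebibliography}

\end{document}
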